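\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Coarse medians and injective metrics on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the connected Lie groups that admit a coarse median of finite rank: they are exactly those quasi-isometric to a product of negatively curved homogeneous manifolds and a Euclidean space. This also determines which homogeneous Riemannian manifolds are hierarchically hyperbolic. For a triangular group, the product decomposition is algebraic.

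Coarse injectivity turns out to be more flexible. We classify the coarsely injective triangular groups with abelian exponential radical. They are described by families of pairwise non-obtuse roots of type $B$, and every finite graph provides examples.
\end{abstract}

\section*{Introduction}

This article studies two large-scale notions of nonpositive curvature, coarse medians and coarse injectivity, for connected Lie groups that need not be semisimple or nilpotent.

\medskip

A coarse median, in the sense of Bowditch~\cite{Bow13}, is a ternary operation which behaves on finite sets like the median of a CAT(0) cube complex, up to bounded error. Its existence is invariant under quasi-isometry. Hyperbolic spaces, finite-dimensional CAT(0) cube complexes and hierarchically hyperbolic spaces all have coarse medians of finite rank.

\medskip

Coarse injectivity asks instead for a Helly property for balls, up to a bounded error on the radii. It holds for hyperbolic groups (see~\cite{Lan13}) and for hierarchically hyperbolic groups (see~\cite{HHP23}).

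\medskip

A \emph{triangular} group is a closed connected group of real upper triangular matrices. Every connected Lie group is quasi-isometric to one. The basic examples are the \emph{Heintze groups} $N\rtimes\R$, where $N\neq 1$ is simply connected nilpotent and $\R$ acts through a derivation with positive real eigenvalues. They carry negatively curved left-invariant metrics (see~\cite{Hei74}).

\subsection*{Coarse medians}

Haettel proved that a symmetric space of non-compact type is coarse median only if it is a product of rank one spaces (see~\cite[Theorem~C]{Hae16}). Munro and Petyt turned the underlying branching phenomenon into a general obstruction (see~\cite{MP24}). Recently, Kim proved that a coarse median virtually nilpotent group is virtually abelian (see~\cite{Kim26}). We settle the case of all connected Lie groups.

\begin{mthm}[Section~\ref{sec:median}]\label{thm:A}
For a connected Lie group $G$ with a left-invariant Riemannian metric, the following are equivalent.
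\begin{enumerate}
\item $G$ admits a coarse median of finite rank.
\item $G$ is a hierarchically hyperbolic space.
\item $G$ is quasi-isometric to $H_1\times\dots\times H_k\times\R^m$, where $k,m\geq0$ and the $H_j$ are Heintze groups.
\end{enumerate}
If $G$ is triangular, these conditions hold if and only if $G$ is isomorphic to such a product.
\end{mthm}

The median is not assumed to be equivariant. A connected homogeneous Riemannian manifold is quasi-isometric to the identity component of its isometry group, so the three conditions are also equivalent for such manifolds. We also obtain a splitting result.

\begin{mcor}
Let $G$ be a triangular group which is quasi-isometric to a finite-dimensional CAT(0) cube complex, or to a finite product of geodesic hyperbolic spaces. Then $G$ is a direct product of Heintze groups and a vector group.
\end{mcor}

Asymptotic cones alone cannot give Theorem~\ref{thm:A}. Consider $\R^2\rtimes\R^2$, where $(t,s)$ acts by $e^t\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. By~\cite{Cor11}, its cones are bi-Lipschitz equivalent to those of $\mathbb H^3\times\R$. Yet it has no coarse median of finite rank, because it contains two quasiflats that diverge logarithmically. For this step we rely on Bowditch's quasiflat theorem~\cite{Bow19}.

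\subsection*{Injective metrics}

Haettel showed that $\mathrm{GL}(n,\R)$ and most classical semisimple groups are coarsely injective (see~\cite{Hae22}). We consider triangular groups whose exponential radical, the intersection of the lower central series, is abelian. This includes all metabelian triangular groups.

\medskip

Let $G=N\rtimes A$ be triangular, with exponential radical $N$ and with $A$ a vector group. We say that $G$ is \emph{untwisted} if, for each non-zero weight $\alpha\in A^*$, the subgroup $\ker\alpha$ acts trivially on the generalized weight space $\g_\alpha$.

\begin{mthm}[Theorems~\ref{thm:suff} and~\ref{thm:nec}]\label{thm:C}
A triangular group $G$ with abelian exponential radical $N$ is coarsely injective if and only if both of the following hold.
\begin{itemize}
\item $G=N\rtimes A$ for a vector group $A$, and $G$ is untwisted.
\item For some basis $x_1,\dots,x_r$ of $A^*$, declared orthonormal, the weights of $A$ on $N$ are positive multiples of roots $\pm x_i$ or $\pm x_i\pm x_j$, and their pairwise scalar products are nonnegative.
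\end{itemize}
\end{mthm}

For instance, a finite graph with vertex set $\mathcal V$ and edge set $\mathcal E$ gives a coarsely injective group $\R^{\mathcal E}\rtimes\R^{\mathcal V}$, in which the edge $\{i,j\}$ has weight $x_i+x_j$. When $r=2$, the second condition says that the weights lie on at most three rays contained in an open half-plane. This separates the two notions from each other, and from Riemannian nonpositive curvature, within a single family.

\begin{mcor}
Let $G_n=\R^n\rtimes\R^2$, for the diagonal action with weights $x_1+kx_2$, $1\leq k\leq n$. Then $G_n$ has a coarse median of finite rank if and only if $n\leq2$, and it is coarsely injective if and only if $n\leq3$.
\end{mcor}

Note that each $G_n$ is a Hadamard manifold, for the left-invariant metric $dx_1^2+dx_2^2+\sum_k e^{-2(x_1+kx_2)}dv_k^2$.

\medskip

Unlike Theorem~\ref{thm:A}, Theorem~\ref{thm:C} does not cover all triangular groups, and we leave the following open.

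\begin{question}
Which triangular groups with non-abelian exponential radical are coarsely injective?
\end{question}

\subsection*{Structure of the article}

Section~\ref{sec:background} collects definitions and the results we quote. Section~\ref{sec:walls} describes how flats branch in the asymptotic cone of a triangular group. Theorem~\ref{thm:A} is proved in Section~\ref{sec:median}. The metrics of Theorem~\ref{thm:C} are built in Section~\ref{sec:suff}, and Section~\ref{sec:nec} shows that its conditions are necessary.

\section{Coarse medians, injective spaces and triangular groups}\label{sec:background}

We fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Asymptotic cones are taken with scaling factors $1/n$. The letter $C$ denotes constants which may change from line to line.

\medskip

A \emph{coarse median of rank at most $r$} on a geodesic space $X$ is a coarsely Lipschitz map $\mu:X^3\to X$ with the following property. For each $p$ there is a constant $h(p)$ such that every set of $p$ points lies within $h(p)$ of the image of a map $\Pi\to X$, where $\Pi$ is a finite median algebra of rank at most $r$, and the map preserves medians up to $h(p)$.

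A subset $Z$ is \emph{quasiconvex} if $\mu(Z\times Z\times X)$ lies in a bounded neighbourhood of $Z$. An \emph{$r$-quasiflat} is the image of a quasi-isometric embedding of $\R^r$. An \emph{$r$-orthant} is the image of a quasi-isometric embedding of $[0,\infty)^r$ that preserves medians up to bounded error.

\begin{thm}\label{thm:bowditch}
Let $X$ be a geodesic space with a coarse median of rank at most $r$, and let $Y$ be an asymptotic cone of $X$.
\begin{enumerate}
\item $Y$ is bi-Lipschitz equivalent to a complete connected median metric space of rank at most $r$ (\cite[Theorem~6.9]{Bow18}), hence to a CAT(0) space (\cite{Bow16}).
\item In this median space, a closed subset homeomorphic to $\R^r$ is a locally finite union of \emph{cubes}, i.e.\ of convex subsets isometric to $\ell^1$ products of $r$ non-degenerate compact intervals (\cite[Proposition~4.3]{Bow18}).
\item Every $r$-quasiflat of $X$ is at finite Hausdorff distance from a finite union of $r$-orthants (\cite{Bow19}).
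\item If $X$ is proper with cocompact isometry group, then $X$ admits a coarse median whose rank is at most the covering dimension of $Y$ (\cite[Proposition~3.1]{MP24}).
\end{enumerate}
\end{thm}

A metric space is \emph{coarsely injective} if there is $C\geq0$ such that, whenever points $z_p$ and radii $\rho_p\geq0$ satisfy $d(z_p,z_q)\leq\rho_p+\rho_q$ for all $p,q$, the closed balls $B(z_p,\rho_p+C)$ have a common point. It is \emph{injective} if one can take $C=0$.

A connected Lie group $G$ is \emph{coarsely injective} if it has a left-invariant coarsely injective metric $d$ such that the identity is a quasi-isometry from $d$ to a left-invariant Riemannian metric. We do not ask $d$ to be continuous. In this case $G$ acts isometrically on the injective hull of $(G,d)$, and is cobounded in it (see~\cite[Proposition~3.12]{CCG}).

\begin{thm}\label{thm:lang}
Let $X$ be an injective metric space.
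\begin{enumerate}
\item $X$ has a \emph{conical bicombing}, i.e.\ geodesics $\sigma_{xy}:[0,1]\to X$ with $d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq(1-t)d(x,x')+td(y,y')$ (\cite[Proposition~3.8]{Lan13}).
\item There are symmetric, isometry-equivariant maps $\operatorname{bar}:X^n\to X$ with $\operatorname{bar}(x,\dots,x)=x$ and $d(\operatorname{bar}(x_k),\operatorname{bar}(y_k))\leq\frac1n\sum_k d(x_k,y_k)$.
\item If $X$ is a normed space of finite dimension $r$, it is linearly isometric to $\ell^\infty_r$ (\cite{Nac50}).
\end{enumerate}
\end{thm}

For the second item, apply the equivariant $1$-Lipschitz retraction of~\cite[Propositions~3.1 and~3.7]{Lan13} to the function $\frac1n\sum_k d(x_k,\cdot)$.

\medskip

Now let $G$ be a non-trivial triangular group, and write $|g|$ for the distance from $1$ to $g$. The exponential map of $G$ is a diffeomorphism. Fix a Cartan subalgebra $\h\subset\g$, let $H=\exp\h$, and consider the decomposition into generalized weight spaces
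$$\g=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha .$$
The elements of $\Phi$ are non-zero real characters, which we call the \emph{weights}. They extend to homomorphisms $G\to\R$.

The spaces $\g_\alpha$ generate, as a Lie algebra, a nilpotent ideal $\n$, and $N=\exp\n$ is the \emph{exponential radical}. We have $G=NH$, and $G/N$ is simply connected and nilpotent. A weight $\alpha$ is \emph{principal} if $\g_\alpha\not\subset[\n,\n]$. Since $\n$ is nilpotent, every character of $\h$ occurring in $\n$, zero or not, is a non-empty sum of principal weights.

\begin{thm}[see~\cite{Osi02,Cor08}]\label{thm:lie}
Every connected Lie group is quasi-isometric to a triangular group. If $G$ is triangular, then:
\begin{enumerate}
\item for $Z\in\n$, we have $C^{-1}\log(1+\|Z\|)-C\leq|\exp Z|\leq C\log(1+\|Z\|)+C$;
\item the asymptotic cones of $G$ have covering dimension $\dim G/N$.
\end{enumerate}
\end{thm}

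\section{Flats and walls in the asymptotic cone}\label{sec:walls}

Let $G$ be a triangular group, with any left-invariant metric quasi-isometric to a Riemannian one through the identity. Let $Y$ be its asymptotic cone and let $r=\dim G/N$. Let $A$ be the asymptotic cone of $G/N$, and $\pi:Y\to A$ the natural Lipschitz map.

\medskip

We begin by reducing to the case where $G/N$ is abelian. For $N=1$, this should be compared with~\cite{Kim26}.

\begin{pro}\label{pro:abelian}
The map $\pi$ has a Lipschitz section $s:A\to Y$. If $Y$ is bi-Lipschitz equivalent to a space with a conical bicombing, then $G/N$ is abelian.
\end{pro}

\begin{proof}
Endow $H$ with a left-invariant Riemannian metric, and $G/N=H/(H\cap N)$ with the quotient metric. An element $h\in H$ with image $\bar h$ can be written $h=h'w$, with $|h'|_H=|\bar h|$, $w\in H\cap N$ and $|w|_H\leq2|h|_H$. As $H$ is nilpotent, $\|\log w\|$ is bounded by a polynomial in $|h|_H$. Theorem~\ref{thm:lie} gives
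$$|h|\leq C|\bar h|+C\log(2+|h|_H).$$
For $a=[a_n]\in A$, choose lifts $h_n\in H$ with $|h_n|_H=|a_n|$, and set $s(a)=[h_n]$. By the inequality above, $s$ is a well-defined Lipschitz section.

\medskip

By~\cite{Pan83}, $A$ is a Carnot group homeomorphic to $\R^r$. Let $f:[0,1]^r\to A$ be a topological embedding. We can approximate $s\circ f$ uniformly by Lipschitz maps: take a fine triangulation, and extend from the vertices over successive skeleta by coning with the bicombing. Composing with $\pi$, we approximate $f$ uniformly by Lipschitz maps.

By degree theory, the image of a close enough approximation has non-empty interior. So some non-empty open subset of $A$ has Hausdorff dimension at most $r$. By the dimension formula of~\cite{Mit85}, this forces $G/N$ to be abelian.
\end{proof}

Assume from now on that $G/N$ is abelian. We identify it with $A$, so that the weights are linear forms on $A$. The set $F=s(A)$ is closed in $Y$ and homeomorphic to $\R^r$.

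Let $N^*$ be the group of sequences $(u_n)$ in $N$ with $|u_n|=O(n)$. It is nilpotent, and it acts isometrically on $Y$, preserving $\pi$.

\begin{pro}\label{pro:walls}
Let $\alpha$ be a positive multiple of a weight, and let $c\in\R$. There exists $u\in N^*$ such that $u$ fixes $s(a)$ if and only if $\alpha(a)\geq c$. In particular,
$$F\cap uF=s(\{\alpha\geq c\}).$$
If the weight is principal, we may choose $u$ together with a locally constant function $\theta:\{\alpha\circ\pi<c\}\to[-\infty,\infty]$ which vanishes on $F$ and satisfies $\theta(uy)=\theta(y)+1$.
\end{pro}

\begin{proof}
Rescaling $c$, we may assume that $\alpha$ is a weight. Pick a non-zero $Z\in\g_\alpha$ and let $u_n=\exp(e^{nc}Z)$. If $s(a)=[h_n]$, then
$$h_n^{-1}u_nh_n=\exp\big(e^{nc}\Ad(h_n^{-1})Z\big).$$
On $\g_\alpha$, the representation $e^{-\alpha(h)}\Ad(h)$ of $H$ is unipotent, so it grows polynomially in $|h|_H$. Hence the vector in the exponential has norm $e^{n(c-\alpha(a))+o(n)}$ along $\omega$. The first assertion now follows from Theorem~\ref{thm:lie}.

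\medskip

Suppose that $\alpha$ is principal. By Engel's theorem, there is a non-zero linear form $\tau_0$ on $\g_\alpha$, vanishing on $\g_\alpha\cap[\n,\n]$, such that $\tau_0([W,\cdot])=\alpha(W)\tau_0$ for $W\in\h$. Extend it by zero on $\h$ and on the other weight spaces. Checking on weight spaces, we see that
$$\tau_0([W,W'])=\alpha(W)\tau_0(W')-\alpha(W')\tau_0(W)\quad\text{for all }W,W'\in\g.$$
So $(\alpha,\tau_0)$ integrates to a homomorphism from $G$ to the affine group of the line. Its translation part $\tau$ vanishes on $H$, and satisfies
$$\tau(gg')=\tau(g)+e^{\alpha(g)}\tau(g'),\qquad |\tau(g)|\leq Ce^{C|g|}.$$

Choose $Z$ with $\tau_0(Z)=1$, and set $\theta([g_n])=\lim_\omega e^{-nc}\tau(g_n)$. Since $|\tau(g')-\tau(g)|\leq Ce^{\alpha(g)+Cd(g,g')}$, the function $\theta$ is well-defined and locally constant on $\{\alpha\circ\pi<c\}$. It vanishes on $F$, and we have $\tau(u_ng_n)=e^{nc}+\tau(g_n)$.
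\end{proof}

\section{Coarse median Lie groups are products}\label{sec:median}

In this section, $G$ is a non-trivial triangular group with a coarse median of finite rank. By Theorems~\ref{thm:bowditch}(4) and~\ref{thm:lie}(2), we may choose the coarse median $\mu$ of rank at most $r=\dim G/N$. By Theorem~\ref{thm:bowditch}(1) and Proposition~\ref{pro:abelian}, the group $A=G/N$ is abelian, and $Y$ is simply connected.

\subsection{The directions of the weights}

A top-dimensional flat in a median space can branch in only $r$ directions. This is the principle behind~\cite{Hae16} and~\cite{MP24}. We give a direct proof of the version we need.

\begin{pro}\label{pro:indep}
The distinct lines of $A^*$ spanned by weights are linearly independent.
\end{pro}

\begin{proof}
Identify $F$ with $A$. By Theorem~\ref{thm:bowditch}(2), $F$ contains a cube $Q=\prod_i[0,l_i]$, with coordinates $y_1,\dots,y_r$. By invariance of domain, $U=\prod_i(0,l_i)$ is open in $F$.

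Fix a weight $\alpha$ and $c\in\R$, and let $u$ be given by Proposition~\ref{pro:walls}. The set $uF$ is a locally finite union of cubes, and each of them meets $Q$ in a closed convex set, hence in a box. So $Q\cap\{\alpha\geq c\}$ is a finite union of boxes. Its frontier $L_c=U\cap\{\alpha=c\}$ in $U$ is therefore covered by finitely many coordinate hyperplanes $P$ of $Q$.

\medskip

Let $E_{i,m}$ be the set of $y\in U$ such that $\alpha$ is constant on $\{y'\in U: y'_i=y_i,\ \|y'-y\|<1/m\}$. It is closed in $U$. Let $E=\bigcup_{i,m}E_{i,m}$.

The interiors in $L_c$ of the finitely many sets $L_c\cap P$ have dense union in $L_c$. By invariance of domain, each of them is open in $P$, so it lies in $E$. Thus the Borel set $U\setminus E$ meets each affine hyperplane $\{\alpha=c\}$ of $A$ in a nowhere dense set. By the Kuratowski--Ulam theorem, it is meagre. By Baire's theorem, every non-empty open subset of $U$ then contains an open box lying in some $E_{i,m}$. On this box, $\alpha$ depends only on $y_i$.

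\medskip

Doing this for each weight in turn, we find an open box on which every weight $\alpha$ is a non-constant function of a single coordinate $y_{i(\alpha)}$. If $i(\alpha)=i(\beta)$, then $\alpha$ and $\beta$ are both constant on a manifold of dimension $r-1$, so they are proportional. Finally, non-constant functions of distinct coordinates are linearly independent.
\end{proof}

The next lemma is a form of the SOL obstruction of Cornulier and Tessera (see~\cite{CT17}).

\begin{lem}\label{lem:opposite}
No principal weight is a negative multiple of another.
\end{lem}

\begin{proof}
Otherwise, there is a form $\alpha$ such that both $\alpha$ and $-\alpha$ are positive multiples of principal weights. Let $u$ and $w$ be given by Proposition~\ref{pro:walls} for $\alpha$ and $-\alpha$ respectively, with $c=1$.

Cover $Y$ by the open sets $U_-=\{\alpha\circ\pi<1\}$ and $U_+=\{\alpha\circ\pi>-1\}$. Let $T$ be the graph whose vertices are the components of $U_-$ and of $U_+$, and whose edges are the components of $U_-\cap U_+$. Since $Y$ is geodesic and simply connected, $T$ is a tree. The group $N^*$ acts on it.

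Let $v_\pm$ be the vertex containing $F\cap U_\pm$. These two vertices are adjacent. The element $u$ fixes $v_+$, since it fixes a point of $F\cap U_+$. No non-trivial power of $u$ fixes $v_-$, since $\theta=k$ on $u^kv_-$. Symmetrically, $w$ fixes $v_-$, and no non-trivial power of $w$ fixes $v_+$. By ping-pong in $T$, the group $\langle u,w\rangle$ is free of rank two. But $N^*$ is nilpotent.
\end{proof}

So the principal weights are positive multiples of linearly independent forms $\lambda_1,\dots,\lambda_k$. A non-empty sum of principal weights is then non-zero. Hence $\h\cap\n=0$, and we can identify $H$ with $A$ and write $G=N\rtimes A$.

By Proposition~\ref{pro:indep}, every weight is a positive multiple of some $\lambda_j$. Let $\n_j$ be the sum of the weight spaces corresponding to $\lambda_j$. A sum of weights from two different lines is neither zero nor a weight, so
\begin{equation}\label{eq:split}
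\n=\n_1\oplus\dots\oplus\n_k,\qquad[\n_i,\n_j]=0\ \text{ for }i\neq j.
\end{equation}

\subsection{Quasiflats do not diverge logarithmically}

It remains to split the action of $A$. We start with a standard property of top-dimensional orthants, and include a proof for completeness.

\begin{lem}\label{lem:orthant}
Every $r$-orthant $\phi([0,\infty)^r)$ in $G$ is quasiconvex.
\end{lem}

\begin{proof}
Let $M$ be the set of all sequences in $G$, two sequences being identified if their distance is $\omega$-bounded. There are finitely many median algebras with a given finite number of generators. So every finite subset of $(M,\mu)$ lies in a homomorphic image of a finite median algebra of rank at most $r$. Hence $M$ is a median algebra of rank at most $r$.

The same construction turns $[0,\infty)$ into a totally ordered set $\Lambda$, and $\phi$ into an injective median morphism $\Lambda^r\to M$. We must show that its image is convex. Let $o=\phi(0)$ and $y=\phi(t,\dots,t)$, with $t\in\Lambda$ non-zero. It suffices to prove that the interval $[o,y]$ lies in the image.

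This interval is a distributive lattice, with $z\wedge z'=\mu(o,z,z')$. Its top element is the join of the pairwise disjoint elements $y_i=\phi(te_i)$, so it is the product of the intervals $[o,y_i]$. Each factor is totally ordered, since otherwise $M$ would contain a cube of dimension $r+1$.

\medskip

Suppose that some $z=(z_n)\in[o,y_i]$ is not in the image. For real $\xi\geq0$, let $P_n(\xi)$ be the assertion that $\mu(\phi(0),\phi(\xi e_i),z_n)$ is at least as close to $\phi(\xi e_i)$ as to $z_n$. For $\omega$-almost all $n$, the assertion $P_n(0)$ holds and $P_n(t_n)$ fails. Choose $\xi_n,\xi'_n\in[0,t_n]$ at distance at most $1$ such that $P_n(\xi_n)$ holds and $P_n(\xi'_n)$ fails. They define the same $\xi\in\Lambda$.

Now $z\wedge\phi(\xi e_i)$ equals $z$ or $\phi(\xi e_i)$. By the choice of $\xi_n$ and $\xi_n'$, it equals both. So $z=\phi(\xi e_i)$, which is a contradiction.
\end{proof}

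\begin{lem}\label{lem:diverge}
Let $F_1,F_2$ be $r$-quasiflats in $G$. There is $C$ such that, for all $z_1\in F_1$ and $z_2\in F_2$, some point $m$ within $C$ of both $F_1$ and $F_2$ satisfies $d(m,z_1)\leq Cd(z_1,z_2)+C$.
\end{lem}

\begin{proof}
Take $m=\mu(1,z_1,z_2)$. The inequality holds because $\mu(1,z_1,z_1)$ is uniformly close to $z_1$. By Theorem~\ref{thm:bowditch}(3), $z_i$ is uniformly close to one of finitely many orthants, which lie in a bounded neighbourhood of $F_i$. The point $1$ is at finite distance from each of them. By Lemma~\ref{lem:orthant}, $m$ is uniformly close to $F_i$.
\end{proof}

\begin{pro}\label{pro:untwisted}
For each $j$, the subgroup $\ker\lambda_j$ acts trivially on $\n_j$.
\end{pro}

\begin{proof}
Suppose that $a\in\ker\lambda_j$ and $Z\in\n_j$ satisfy $[a,Z]\neq0$. Let $W\in\n_j$ be a common eigenvector of $A$.

The subgroup $S=\exp(\R W)A$ is the product of the affine group of the line with $\ker\lambda_j$, so it is quasi-isometric to $\mathbb H^2\times\R^{r-1}$. It is undistorted in $G$: in both groups, the length of $\exp(tW)b$ is coarsely comparable to $\|b\|+\log(1+|t|)$. Consider
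$$F_1=\{\exp(\eps W)b:\ \eps\in\{0,1\},\ b\in A,\ \lambda_j(b)\leq0\},\qquad F_2=\exp(Z)A.$$
The set $F_1$ is at finite Hausdorff distance from the product of a geodesic of $\mathbb H^2$ with $\R^{r-1}$. So both sets are $r$-quasiflats.

\medskip

Since $a$ acts unipotently on $\n_j$, the points $ta\in F_1$ and $\exp(Z)(ta)\in F_2$ are at distance $O(\log t)$ as $t\to\infty$. By Lemma~\ref{lem:diverge}, there are $\eps\in\{0,1\}$ and $b=ta+b'$, depending on $t$, such that
$$\|b'\|=O(\log t),\qquad\lambda_j(b')\leq0,$$
and such that $\exp(\eps W)b$ is at bounded distance from $F_2$. Projecting to $A$, we see that it is at bounded distance from $\exp(Z)b$.

Define $Z_\eps\in\n_j$ by $\exp Z_\eps=\exp(-\eps W)\exp Z$. Then $\Ad(-b)Z_\eps$ is bounded. Since $\lambda_j(b')\leq0$, the norm of $\Ad(b')$ on $\n_j$ is bounded by a polynomial in $\|b'\|$. Therefore
$$\Ad(-ta)Z_\eps=\Ad(b')\Ad(-b)Z_\eps$$
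is bounded by a power of $\log t$. But $a$ centralizes $W$ and not $Z$, so $[a,Z_\eps]\neq0$ for both values of $\eps$. The left-hand side is then a non-constant polynomial in $t$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Complete $\lambda_1,\dots,\lambda_k$ to a basis of $A^*$, and let $a_1,\dots,a_r$ be the dual basis. By~\eqref{eq:split} and Proposition~\ref{pro:untwisted}, we have
$$G=(\exp\n_1\rtimes\R a_1)\times\dots\times(\exp\n_k\rtimes\R a_k)\times\R^{r-k},$$
and the first $k$ factors are Heintze groups. So a triangular group satisfying (1) is isomorphic to a product as in (3). By Theorem~\ref{thm:lie}, (1) implies (3) for every connected Lie group.

Heintze groups and $\R$ are hyperbolic. A geodesic space quasi-isometric to a finite product of hyperbolic spaces is hierarchically hyperbolic, and hierarchically hyperbolic spaces have coarse medians of finite rank (see~\cite{BHS19}). So (3) implies (2), and (2) implies (1). \qed

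\section{Non-obtuse families of roots give coarsely injective groups}\label{sec:suff}

We first list the families of roots that occur in Theorem~\ref{thm:C}.

\begin{lem}\label{lem:roots}
Consider a family of roots $\pm x_i$, $\pm x_i\pm x_j$ with nonnegative scalar products. After changing the signs of some coordinates, there are a partition $\{1,\dots,r\}=I\sqcup J$ and a map $i\mapsto j(i)$ from $I$ to $J$ such that each root of the family is one of
$$x_j,\qquad x_j+x_k\quad(j,k\in J),\qquad x_{j(i)}\pm x_i\quad(i\in I).$$
\end{lem}

\begin{proof}
Let $I$ be the set of indices $i$ such that $x_i$ occurs with both signs. Two non-obtuse roots containing $x_i$ and $-x_i$ must be $\eps x_j+x_i$ and $\eps x_j-x_i$, for some index $j$ and sign $\eps$. Each determines the other, so no further root involves $x_i$.

The same description shows that $j\notin I$, since $x_j$ occurs twice with the same sign. Set $j(i)=j$, and change signs so that the coordinates outside $I$ occur only positively.
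\end{proof}

The Helly property below is proved by taking the smallest of the upper bounds imposed by the balls. This technique is used for spaces of norms in~\cite[Proposition~2.1]{Hae22}.

\begin{thm}\label{thm:suff}
A triangular group $G$ with abelian exponential radical which satisfies the two conditions of Theorem~\ref{thm:C} is coarsely injective.
\end{thm}

\begin{proof}
Write $N$ additively. For $a\in A$, write $a_k=x_k(a)$ and $a_{-k}=-a_k$. Call \emph{edges} the pairs $\{j,k\}$ with $j,k\in J$, where $j=k$ is allowed, and the pairs $\{j(i),\pm i\}$ with $i\in I$.

By Lemma~\ref{lem:roots}, and since $G$ is untwisted, $N$ is a direct sum of possibly zero subspaces $N_{kl}$ indexed by the edges. The element $a$ acts on $N_{kl}$ by $\exp((a_k+a_l)D_{kl})$, where $D_{kl}$ has positive eigenvalues.

Choose norms and $\gamma>0$ such that $\|e^{-tD_{kl}}\|\leq e^{-\gamma t}$ for $t\geq0$. For $v\in N$, set
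$$\ell_{kl}(v)=\inf\{t\in\R:\|e^{-tD_{kl}}v_{kl}\|\leq1\}\in[-\infty,\infty).$$
These functions are even. With $c=\gamma^{-1}\log2$, they satisfy
\begin{equation}\label{eq:gauge}
\ell_{kl}(v+w)\leq\max(\ell_{kl}(v),\ell_{kl}(w))+c,\qquad\ell_{kl}(a\cdot v)=\ell_{kl}(v)+a_k+a_l.
\end{equation}

\medskip\noindent\textbf{The metric.}
For $g=(v,a)$ and $g'=(v',a')$, let $\delta(g,g')$ be the maximum of the following quantities:
\begin{itemize}
\item $\|a-a'\|_\infty$;
\item $\ell_{kl}(v-v')-a_k-a'_l$, for each edge $\{k,l\}$ taken in both orders;
\item $\ell_{j,i}(v-v')+\ell_{j,-i}(v-v')-a_j-a'_j$, for $i\in I$ and $j=j(i)$.
\end{itemize}
The function $\delta$ is symmetric and left-invariant. Both $\delta(1,(v,a))$ and $|(v,a)|$ are coarsely comparable to $\|a\|+\log(1+\|v\|)$.

Let $g''=(v'',a'')$, $\delta_1=\delta(g,g')$ and $\delta_2=\delta(g',g'')$. We claim that $\delta(g,g'')\leq\delta_1+\delta_2+2c$. For the second kind of quantity, \eqref{eq:gauge} gives
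$$\ell_{kl}(v-v'')\leq c+\max(\delta_1+a_k+a'_l,\ \delta_2+a'_k+a''_l)\leq c+\delta_1+\delta_2+a_k+a''_l.$$
For the third kind, apply~\eqref{eq:gauge} to both summands. If both maxima are attained by $v-v'$, or both by $v'-v''$, we conclude in the same way. Otherwise we use
$$\ell_{j,\pm i}(v-v')+\ell_{j,\mp i}(v'-v'')\leq(\delta_1+a_j\pm a'_i)+(\delta_2\mp a'_i+a''_j).$$
This proves the claim. So setting $d=\delta+2c$ off the diagonal defines a left-invariant metric, quasi-isometric to the Riemannian one.

\medskip\noindent\textbf{The Helly property.}
Consider a non-empty family of points $(v^p,a^p)$ and radii $\rho_p$, with mutual distances at most $\rho_p+\rho_q$. Set $t^p_k=a^p_k+\rho_p$ for $k\in\{\pm1,\dots,\pm r\}$. For all $p,q$, we have
\begin{gather}
t_k^p+t_{-k}^q\geq0,\label{eq:h1}\\
\ell_{kl}(v^p-v^q)\leq t_k^p+t_l^q,\label{eq:h2}\\
\ell_{j,i}(v^p-v^q)+\ell_{j,-i}(v^p-v^q)\leq t_j^p+t_j^q\quad\text{for }j=j(i).\label{eq:h3}
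\end{gather}
Write $\lesssim$ for an inequality up to an additive constant depending only on $c$. We need a point $(w,b)$ such that, for all $p$,
\begin{gather}
b_k\lesssim t_k^p,\label{eq:g1}\\
\ell_{kl}(w-v^p)\lesssim t_k^p+b_l,\label{eq:g2}\\
\ell_{j,i}(w-v^p)+\ell_{j,-i}(w-v^p)\lesssim t_j^p+b_j\quad\text{for }j=j(i).\label{eq:g3}
\end{gather}

Let $j\in J$. By~\eqref{eq:h1}, $\inf_pt_j^p$ is finite. Choose $p(j)$ realizing it up to $1$, and set $b_j=t_j^{p(j)}$. Then~\eqref{eq:g1} holds for $k=\pm j$.

For $j\leq k$ in $J$, set $w_{jk}=v^{p(j)}_{jk}$. By~\eqref{eq:h2}, we have $\ell_{jk}(w-v^p)\leq t_k^p+b_j$. Passing through $v^{p(k)}$, we also have
$$\ell_{jk}(w-v^p)\leq c+\max(b_j+b_k,\ t_j^p+b_k)\lesssim t_j^p+b_k.$$
So~\eqref{eq:g2} holds for this edge, in both orders.

\medskip

Now let $i\in I$ and $j=j(i)$. Set $w_{j,\pm i}=v^{p(j)}_{j,\pm i}$, and write $\xi_\pm^p=\ell_{j,\pm i}(w-v^p)$. Then~\eqref{eq:h3} gives~\eqref{eq:g3}, and~\eqref{eq:h2} gives $\xi^p_\pm\leq t^p_{\pm i}+b_j$. The remaining conditions ask for $b_i$ such that, for all $p,q$,
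\begin{equation}\label{eq:interval}
\max(-t^p_{-i},\ \xi^p_+-t_j^p)\lesssim b_i\lesssim\min(t_i^q,\ t_j^q-\xi_-^q).
\end{equation}
It is enough to compare each term on the left with each term on the right. One comparison is~\eqref{eq:h1}. Two others follow from
$$\xi^p_\pm\leq c+\max\big(\xi^q_\pm,\ \ell_{j,\pm i}(v^p-v^q)\big)\lesssim t_j^p+t^q_{\pm i}.$$

The last comparison is $\xi_+^p+\xi_-^q\lesssim t_j^p+t_j^q$. If $\xi_+^p\leq\xi_+^q+c$ or $\xi_-^q\leq\xi_-^p+c$, it follows from~\eqref{eq:g3} and the choice of $b_j$. Otherwise, \eqref{eq:gauge} gives
$$\xi_+^p\leq\ell_{j,i}(v^p-v^q)+c,\qquad\xi_-^q\leq\ell_{j,-i}(v^p-v^q)+c,$$
and it follows from~\eqref{eq:h3}. So we can take for $b_i$ the supremum over $p$ of the left-hand side of~\eqref{eq:interval}.
\end{proof}

\section{The remaining groups are not coarsely injective}\label{sec:nec}

We finish with the converse. The idea of applying Nachbin's theorem to an asymptotic cone comes from~\cite{Hod23} and~\cite[Section~5]{Hae22}, where the obstruction is a finite group of symmetries. Here the obstructions come from the walls of Proposition~\ref{pro:walls}.

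\begin{thm}\label{thm:nec}
A coarsely injective triangular group $G$ with abelian exponential radical satisfies the two conditions of Theorem~\ref{thm:C}.
\end{thm}

Let $d$ be a metric witnessing coarse injectivity, and let $X$ be the injective hull of $(G,d)$. The cone $Y$ of $(G,d)$ is also the cone of $X$. So it is geodesic, it has a conical bicombing, and any finite family of pairwise intersecting closed balls in $Y$ has a common point.

By Proposition~\ref{pro:abelian}, $A=G/N$ is abelian. Since $\n$ is abelian, we have $\n=\bigoplus_\alpha\g_\alpha$. Hence $G=N\rtimes A$, and all weights are principal.

The formula $\|a\|=\lim|na|/n$ defines a norm on $A$, where lengths are now measured with $d$.

\begin{lem}\label{lem:norm}
There is a constant $C$ such that:
\begin{enumerate}
\item every barycentre of points of $A$ lies within $C$ of $A$;
\item $|a|\leq\|a\|+C$ for all $a\in A$;
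\item $|va|\geq\|a\|-C$ for all $v\in N$ and $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $h\in A$ regular if no weight vanishes at $h$, i.e.\ if $\Ad(h)-1$ is invertible on $N$. Fix a regular $h$. It moves every point of $A$ by $|h|$, so it moves a barycentre $z$ of such points by at most $|h|$.

Let $g=vb\in G$ be uniformly close to $z$. Then $g^{-1}hg$ is bounded, and so is its $N$-component $(\Ad(h)-1)\Ad(-b)v$. Hence $\Ad(-b)v$ is bounded, which means that $g$ is uniformly close to $b$. This proves (1).

\medskip

The element $a$ moves $\operatorname{bar}(0,a,\dots,(n-1)a)$ by at most $|na|/n$. By (1), it moves some point of $A$ by at most $|na|/n+C$. This proves (2).

\medskip

If $a$ is regular, then $va$ is conjugate to $a$, so $|va|\geq\lim|(va)^n|/n=\|a\|$. Regular elements are dense in $A$, and (3) follows.
\end{proof}

For this norm, $\pi:Y\to A$ is therefore $1$-Lipschitz, and $s:A\to Y$ is isometric. So finite families of balls in $A$ have the Helly property, and $A$ is injective by compactness of balls. By Theorem~\ref{thm:lang}(3), we can choose coordinates $x_1,\dots,x_r$ in which $\|\cdot\|$ is the $\ell^\infty$ norm. Let $e_1,\dots,e_r$ be the dual basis.

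Theorem~\ref{thm:nec} now follows from the next three propositions.

\begin{pro}
The group $G$ is untwisted.
\end{pro}

\begin{proof}
We first show that $\operatorname{bar}(0,2a)$ is uniformly close to $a$, for $a\in A$. By Lemma~\ref{lem:norm}, it is close to some $b\in A$. Let $y=a\pm Te_i$, with $T\geq2\|a\|$. Then $\|y\|+\|y-2a\|=2T$, so $d(y,\operatorname{bar}(0,2a))\leq T+C$. Hence $\|y-b\|\leq T+C$. This gives $\pm(a_i-b_i)\leq C$, as claimed.

\medskip

Now let $a\in\ker\alpha$ and $v\in\exp\g_\alpha$, and set $f(n)=d(na,v\cdot na)$. The claim and the properties of barycentres give
$$f(n)\leq\tfrac12\big(f(0)+f(2n)\big)+C.$$
With $K=f(0)+2C$, this reads $f(2n)-K\geq2(f(n)-K)$. As $a$ acts unipotently on $\g_\alpha$, we have $f(n)=O(\log n)$, so $f(n)\leq K$ for all $n\geq1$. The polynomial $n\mapsto\Ad(-na)\log v$ is thus bounded, hence constant.
\end{proof}

Call $\alpha=\sum\alpha_ix_i$ a \emph{normalized weight} if it is a positive multiple of a weight and $\sum|\alpha_i|=1$. Then $\alpha\circ\pi$ is $1$-Lipschitz on $Y$.

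\begin{pro}
Every normalized weight is of the form $\pm x_i$ or $\frac12(\pm x_i\pm x_j)$.
\end{pro}

\begin{proof}
Changing signs, we may assume that all $\alpha_i$ are nonnegative. Let $S=\{i:\alpha_i>0\}$, and assume that $|S|\geq2$. Let $u$ and $\theta$ be given by Proposition~\ref{pro:walls} with $c=0$.

For $i\in S$, set $t_i=\eps\max(2,1/\alpha_i)$, where $\eps>0$ is so small that $T=\max t_i<1$. Write $\one=\sum_{i=1}^r e_i$, and consider
$$y=u\,s(-\one),\qquad p_i=-\one-t_ie_i,\qquad m=-\one-\sum_{i\in S}t_ie_i.$$

We claim that $d(y,s(p_i))\leq2+2\eps$. If $\alpha_i\geq\frac12$, then $t_i=2\eps$, and it suffices to pass through $s(0)$, which is fixed by $u$. If $\alpha_i<\frac12$, let $q=\eps\one-t_ie_i$. Then $\alpha(q)=0$, so $u$ fixes $s(q)$, and $\|q+\one\|=\|q-p_i\|=1+\eps$. This proves the claim.

\medskip

For $i\in S$, the ball $B_i=B(s(m-Te_i),T)$ contains $s(m)$ and $s(p_i)$. So the balls $B_i$ and $B(y,2+2\eps)$ intersect pairwise. Let $z$ be a common point. We have $x_i(\pi z)\leq m_i$ for each $i\in S$, hence
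$$\alpha(\pi z)\leq-1-\sum_{i\in S}\alpha_it_i.$$

Since $T<1$, the connected set $B_i$ lies in $\{\alpha\circ\pi<0\}$. So $\theta(z)=0$, whereas $\theta(y)=1$. A geodesic from $y$ to $z$ must therefore meet $\{\alpha\circ\pi\geq0\}$. This gives
$$2+2\eps\geq d(y,z)\geq2+\sum_{i\in S}\alpha_it_i=2+\eps\sum_{i\in S}\max(2\alpha_i,1).$$
We conclude that $|S|=2$, and that $\alpha_i=\frac12$ for both $i\in S$.
\end{proof}

\begin{pro}
Any two normalized weights have nonnegative scalar product.
\end{pro}

\begin{proof}
Suppose that $\alpha$ and $\beta$ have negative scalar product. By the previous proposition, $\alpha_k\beta_k\leq0$ for all $k$, and $\alpha_i\beta_i<0$ for some $i$. Let $a\in A$ have coordinates $a_k=\operatorname{sign}(\beta_k-\alpha_k)$. Then $\|a\|=1$, $\alpha(a)=-1$ and $\beta(a)=1$.

Let $u$ be given by Proposition~\ref{pro:walls} for $\alpha$ with $c=0$, and let $w$ be given for $\beta$ with $c=1$. Then $u$ fixes $s(0)$ and $w$ fixes $s(a)$. Moreover $u$ and $w$ commute, since $N$ is abelian. So each of $s(0),ws(0)$ is at distance $1$ from each of $s(a),us(a)$. The balls of radius $1$ about these four points intersect pairwise. Let $z$ be a common point, and let $b=\pi(z)$.

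\medskip

The broken geodesic from $s(0)$ to $ws(0)$ through $z$ must meet $\{\beta\circ\pi\geq1\}$. Both of its legs have length at most $1$, so it can do so only at $z$. Hence $\beta(b)=1$. Since $\|b\|\leq1$, this forces $b_i=\operatorname{sign}\beta_i=a_i$.

In the same way, the broken geodesic from $s(a)$ to $us(a)$ through $z$ gives $\alpha(b-a)=1$. Since $\|b-a\|\leq1$, this forces $b_i-a_i=\operatorname{sign}\alpha_i\neq0$. This is a contradiction.
\end{proof}

\end{document}
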